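\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cE{{\cal E}}
\def\zeros{{\cal Z}}
\def\dbar{\overline{\partial}}
\def\Cox{\hfill \Box}

\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf A short proof that the critical points of a random
polynomial follow its zeros}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill

\noindent{\bf ABSTRACT:} \\[2ex]
Let $f_n$ be a polynomial whose $n$ zeros are IID with law $\mu$.
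Pemantle and Rivin proved that the empirical distribution of the zeros
of $f_n'$ converges to $\mu$, provided that $\mu$ has finite 1-energy
and its Cauchy transform is nonzero $\mu$-almost everywhere.  We give a
short elementary proof which assumes only that $\mu$ has no atoms.  It
rests on an inequality valid for every polynomial $f$: the zeros and the
critical points have nearly the same distribution unless $f'/f$ is small
on a set of appreciable area.  Resampling one zero shows that this is
unlikely.  One further paragraph recovers Kabluchko's theorem for
arbitrary $\mu$, and another recovers the almost sure version of Angst,
Malicet and Poly.
\vfill
\end{titlepage}

\section{Introduction} \label{sec:intro}

Put a unit charge at each zero of a polynomial $f$.  The resulting
planar field is the complex conjugate of $f'/f$, so that, apart from
multiple zeros, the critical points of $f$ are the places where the
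field vanishes.  This observation of Gauss confines the critical points
to the convex hull of the zeros (see~\cite{marden}), but it does not
tell us how they are spread out there.  Pemantle and Rivin~\cite{PR}
proposed to study their distribution when the zeros are random, in the
following model.

Fix a probability measure $\mu$ on $\C$, take independent samples
$X_0, X_1, X_2, \ldots$ from it, and set
$$f_n (z) := \prod_{j=1}^n (z - X_j) \, , \qquad
  L_n (z) := \frac{f_n'(z)}{f_n(z)} = \sum_{j=1}^n \frac{1}{z - X_j} \, .$$
Write $\zeros (f)$ for the probability measure giving equal weight to
the zeros of a polynomial $f$, listed with multiplicity.  The law of
large numbers gives $\zeros (f_n) \to \mu$, and one wants the same for
$\zeros (f_n')$.  We approach this through a question about individual
polynomials.

\begin{question} \label{mainq}
What can keep $\zeros (f')$ away from $\zeros (f)$ when the degree of
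$f$ is large?
\end{question}

\noindent Two examples suggest the answer.

\begin{example} \label{eg:unity}
The zeros of $f(z) = z^n - 1$ are spread evenly around the unit circle,
while every critical point is at the origin.  Here the charges cancel
almost perfectly: the field $n z^{n-1} / (z^n - 1)$ is exponentially
small at each point of the open unit disk.
\end{example}

\begin{example} \label{eg:one}
Now replace one of these zeros by a uniform random point $X$ of the
circle.  At a given $z$, the value of $f'/f$ is $1/(z-X)$ plus a
constant.  It can be tiny only if $X$ lands very near one particular
spot, so the cancellation is usually destroyed.
\end{example}

We will see that the cancellation in Example~\ref{eg:unity} is the only
possible obstruction (Lemma~\ref{lem:area}), and that the reasoning in
Example~\ref{eg:one} is enough to remove it (Lemma~\ref{lem:resample}).

\subsection{A little history}

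Pemantle and Rivin conjectured that $\zeros (f_n') \to \mu$ for every
$\mu$.  They proved it under the two hypotheses recalled in the next
section, by estimating $L_n$ and $L_n'$ near a typical zero and then
locating a critical point there with Rouch\'e's Theorem.
Subramanian~\cite{sub} treated measures on the unit circle.

Kabluchko~\cite{kab} proved the full conjecture by showing that
$n^{-1} \log |L_n|$ tends to zero.  He uses the Kolmogorov--Rogozin
inequality at each point, and a lemma of Tao and Vu to integrate over the
points.  That lemma calls for a tightness estimate, whose proof by the
Poisson--Jensen formula takes up much of his paper.  Byun, Lee and
Reddy~\cite{BLR} obtain tightness more quickly when the averages of
$\log^+ |X_j|$ are bounded, but this does not follow from the hypotheses
of~\cite{PR}.  Angst, Malicet and Poly~\cite{AMP} proved almost sure
convergence.  They combine Jensen's formula on M\"obius images of the
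disk, a multidimensional Kolmogorov--Rogozin inequality, and a lemma
identifying the limit from one-sided bounds.  Recent work~\cite{ANP,zhu}
carries the potential theoretic method to derivatives of growing order,
reaching all orders $o(n)$ in~\cite{zhu}.  We consider only the first
derivative.

Our proof works with $L_n'/L_n$ in place of $\log |L_n|$.  The gain is
that $1/(z-a)$, unlike $\log |z-a|$, is locally integrable uniformly over
all $a \in \C$, so distant zeros cause no trouble.  In addition, the
square integral of $L_n'/L_n$ where $|L_n|$ is moderate can be bounded
just by counting preimages.  As a result, the proof of the theorem of
Pemantle and Rivin needs no Jensen formula, no tightness estimate and no
anti-concentration theorem.

The ingredients have all been used before.  Comparing zeros with critical
points through $f'/f$, and the need to exclude its small values, are
central to~\cite{kab}.  The identity~\eqref{eq:logder} between Cauchy
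transforms is used by Tao in~\cite{tao-sendov}.  Counting preimages to
bound an area integral is the classical length--area method~\cite{hayman},
and similar area estimates for logarithmic derivatives occur in Tao's
work on lemniscates~\cite{tao-lem}.  Conditioning on all but one zero
appears in~\cite{BLR,ANP}, and Lemma~\ref{lem:resample} is a standard
symmetrization.  The idea of examining $L_n$ at three points at once,
used in our last proof, comes from~\cite{AMP}.  What this note adds is
Lemma~\ref{lem:area} and the short route it gives to the known theorems.

\section{Results and Notations}

\begin{defn}
The 1-energy and the Cauchy transform of $\mu$ are
$$\cE (\mu) := \int \int \frac{d\mu (z) \, d\mu (w)}{|z-w|} \, , \qquad
  V_\mu (z) := \int \frac{d\mu (w)}{z-w} \, .$$
\end{defn}

The main theorem of Pemantle and Rivin~\cite[Theorem~2.1]{PR} states that
$\zeros (f_n')$ converges in distribution to $\mu$ if
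$\cE (\mu) < \infty$ and $\mu \{ V_\mu = 0 \} = 0$.  An atom makes the
energy infinite, so their theorem is contained in the following one.

\begin{thm} \label{th:1}
If $\mu$ has no atoms, then $\zeros (f_n') \to \mu$ in probability, and
hence in distribution, as $n \to \infty$.
\end{thm}

The proof is in Section~\ref{sec:main}.  In Section~\ref{sec:rest} we
change only its last step to obtain two stronger results.  The first is
still proved from scratch.  The second also uses the transience of random
walks in three dimensions.

\begin{thm}[Kabluchko] \label{th:all}
For every $\mu$, $\zeros (f_n') \to \mu$ in probability.
\end{thm}

\begin{thm}[Angst--Malicet--Poly] \label{th:as}
For every $\mu$, $\zeros (f_n') \to \mu$ almost surely.
\end{thm}

\subsection{Test functions and two facts from calculus} \label{sec:tools}

Probability measures on $\C$ are given the weak topology, with the
Prohorov metric.  To prove any of the three theorems it suffices to show
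that
\begin{equation} \label{eq:test}
\int \phi \, d\zeros (f_n') \to \int \phi \, d\mu
\end{equation}
in the stated sense for each $\phi \in C_c^1 (\C)$, that is, for each
compactly supported function that is continuously differentiable in the
real variables.  Indeed, countably many such functions determine weak
convergence to a probability measure.  This settles the almost sure
case, and the case of convergence in probability follows by taking
diagonal subsequences.

Let $m$ denote area, and let $\dbar := (\partial_x + i \partial_y)/2$.
We use two textbook facts.  The first is the Cauchy--Green
formula~\cite[Lemma~20.3]{rudin}: for $\phi \in C_c^1 (\C)$ and
$a \in \C$,
\begin{equation} \label{eq:green}
\phi (a) = - \frac{1}{\pi} \int \frac{\dbar \phi (z)}{z-a} \, dm(z) \, .
\end{equation}
The second is the change of variables formula.  A holomorphic map $L$ has
Jacobian $|L'|^2$.  Thus, if $L$ is holomorphic near a Borel set $M$ and
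takes each value at most $n$ times on $M$, then for Borel $h \geq 0$,
\begin{equation} \label{eq:change}
\int_M h(L(z)) \, |L'(z)|^2 \, dm(z) \leq n \int h(u) \, dm(u) \, .
\end{equation}

\section{Proof of Theorem~\protect{\ref{th:1}}} \label{sec:main}

There are two lemmas.  The first involves no probability and answers
Question~\ref{mainq}.

\begin{lem} \label{lem:area}
Let $\phi \in C_c^1 (\C)$ be supported in a disk $B$.  There is a
constant $C$, depending only on $\phi$ and $B$, such that for every
polynomial $f$ of degree $n \geq 2$,
$$\left | \int \phi \, d\zeros (f') - \int \phi \, d\zeros (f) \right |
  \leq C \left ( \sqrt{m(S)} + \sqrt{\frac{\log n}{n}} \right ) ,$$
where $S := \{ z \in B : |f'(z) / f(z)| < 1/n \}$.
\end{lem}

\noindent{\sc Proof:} Let $x_1 , \ldots , x_n$ be the zeros of $f$, let
$w_1 , \ldots , w_{n-1}$ be those of $f'$, and put $L := f'/f$.  Away
from these points,
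\begin{equation} \label{eq:logder}
\frac{L'}{L} = \frac{f''}{f'} - \frac{f'}{f}
  = \sum_{k=1}^{n-1} \frac{1}{z - w_k} - \sum_{j=1}^n \frac{1}{z - x_j} \, .
\end{equation}
By~\eqref{eq:green}, therefore,
$$\frac{1}{n} \sum_k \phi (w_k) - \frac{1}{n} \sum_j \phi (x_j)
  = - \frac{1}{\pi n} \int_B \dbar \phi \; \frac{L'}{L} \, dm \, .$$
The first term differs from $\int \phi \, d\zeros (f')$ by at most
$\| \phi \|_\infty / n$, so it remains to estimate
$n^{-1} \int_B |L'/L| \, dm$.  Divide $B$ into $S$, the set $T$ where
$|L| > n^2$, and the set $M$ where $1/n \leq |L| \leq n^2$.

For any $a \in \C$ and any Borel set $A \subseteq B$, considering
separately the points within distance $\sqrt{m(A)}$ of $a$ gives
\begin{equation} \label{eq:kernel}
\int_A \frac{dm(z)}{|z-a|} \leq 2 \pi \sqrt{m(A)} + \sqrt{m(A)}
  \leq 8 \sqrt{m(A)} \, .
\end{equation}
Since $L = \sum_j 1/(z - x_j)$, it follows that
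$\int_B |L| \, dm \leq 8 n \sqrt{m(B)}$, and so
$m(T) \leq 8 \sqrt{m(B)} / n$.  Applying~\eqref{eq:kernel} to each term
of~\eqref{eq:logder}, we get
$$\frac{1}{n} \int_{S \cup T} \left | \frac{L'}{L} \right | dm
  \leq 16 \sqrt{m(S)} + 16 \sqrt{m(T)}
  = 16 \sqrt{m(S)} + O(n^{-1/2}) \, .$$

On $M$, the function $L$ takes each value $u$ at most $n$ times, because
$f' - uf$ is a nonzero polynomial of degree at most $n$.  Hence
by~\eqref{eq:change},
$$\int_M \left | \frac{L'}{L} \right |^2 dm
  \leq n \int_{1/n \leq |u| \leq n^2} \frac{dm(u)}{|u|^2}
  = 6 \pi n \log n \, .$$
The Cauchy--Schwarz inequality now gives
$$\frac{1}{n} \int_M \left | \frac{L'}{L} \right | dm
  \leq \sqrt{6 \pi \, m(B) \, \frac{\log n}{n}} \, ,$$
and adding the estimates for $S \cup T$ and $M$ proves the lemma.
$\Cox$

\begin{lem} \label{lem:resample}
Let $U$, $U'$ and $R$ be independent complex random variables, with $U$
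and $U'$ identically distributed.  Then for $\delta > 0$,
$$\P (|U + R| < \delta)^2 \leq \P (|U - U'| < 2 \delta) \, .$$
\end{lem}

\noindent{\sc Proof:} Given $R$, the events $|U + R| < \delta$ and
$|U' + R| < \delta$ are independent and have the same probability $q$.
Together they imply $|U - U'| < 2 \delta$.  Thus
$(\E q)^2 \leq \E q^2 \leq \P (|U - U'| < 2 \delta)$.
$\Cox$

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:1}:
Fix $\phi \in C_c^1 (\C)$ supported in a disk $B$, and let
$$S_n := \{ z \in B : |L_n (z)| < 1/n \} \, .$$
By the strong law, $\int \phi \, d\zeros (f_n) \to \int \phi \, d\mu$
almost surely.  In view of Lemma~\ref{lem:area}, the
limit~\eqref{eq:test} will follow once we know that $m(S_n) \to 0$ in
probability.

Fix $z \in B$; almost surely no $X_j$ equals $z$.  Apply
Lemma~\ref{lem:resample} with $U = 1/(z - X_1)$, $U' = 1/(z - X_0)$ and
$R = \sum_{j=2}^n 1/(z - X_j)$.  As $n \to \infty$,
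\begin{equation} \label{eq:one}
\P (z \in S_n)^2 \leq \P \left ( |U - U'| < \frac{2}{n} \right )
  \longrightarrow \P (U = U') = \P (X_1 = X_0) \, .
\end{equation}
The limit is zero because $\mu$ has no atoms.  By Fubini's Theorem and
bounded convergence,
$\E \, m(S_n) = \int_B \P (z \in S_n) \, dm(z) \to 0$.
$\Cox$

\begin{remark}
The bound~\eqref{eq:one} does not depend on $R$, so one random zero is
enough.  If $g_n$ are deterministic polynomials of degree $n-1$ with
$\zeros (g_n)$ converging to a probability measure $\nu$, and $X$ has any
law without atoms, the same proof shows that
$\zeros \big( ((z-X) g_n)' \big) \to \nu$ in probability.  This covers
Example~\ref{eg:one}.  Results of this kind, with a density assumption on
$X$ and a logarithmic moment assumption on the other zeros, are
in~\cite{BLR}.
\end{remark}

\section{Proof of remaining theorems} \label{sec:rest}

Keep $B$ and $S_n$ as above.  The reduction to the statement
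$m(S_n) \to 0$ made no use of the hypothesis on $\mu$, and it applies
equally to almost sure convergence.  When there are atoms, a resampled
zero may return to the same place, so we resample several zeros.

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:all}:
If $\mu$ is a point mass then $\zeros (f_n') = \mu$.  Otherwise, choose a
Borel set $A$ with $0 < p := \mu (A) < 1$.  Fix $k$, let $\tilde{f}_k$ be
a copy of $f_k$ independent of all the $X_j$, and put
$\tilde{L}_k := \tilde{f}_k' / \tilde{f}_k$.  For each $z \in B$ outside
the countable set of atoms, Lemma~\ref{lem:resample} with $U = L_k (z)$,
$U' = \tilde{L}_k (z)$ and $R = \sum_{j=k+1}^n 1/(z - X_j)$ gives
$$\limsup_{n \to \infty} \P (z \in S_n)^2
  \leq \P \big( L_k (z) = \tilde{L}_k (z) \big) \, .$$
A monic polynomial is determined by its logarithmic derivative, so the
rational functions $L_k$ and $\tilde{L}_k$ agree at only finitely many
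points unless $f_k = \tilde{f}_k$.  By Fatou's Lemma, the Cauchy--Schwarz
inequality and Fubini's Theorem,
\begin{align*}
\limsup_{n \to \infty} \big( \E \, m(S_n) \big)^2
  & \leq m(B) \int_B \P \big( L_k (z) = \tilde{L}_k (z) \big) \, dm(z) \\
  & = m(B)^2 \, \P (f_k = \tilde{f}_k) \, .
\end{align*}
Equal polynomials have the same number of zeros in $A$.  For $f_k$ and
$\tilde{f}_k$ these numbers are independent binomials, whence
$$\P (f_k = \tilde{f}_k) \leq \max_j \binom{k}{j} p^j (1-p)^{k-j}
  = O(k^{-1/2}) \, .$$
Letting $k \to \infty$ shows that $\E \, m(S_n) \to 0$.
$\Cox$

\medskip
For the last theorem we quote a classical result going back to Chung and
Fuchs.

\begin{pr}[\protect{\cite[Chapter~9]{kallenberg}}] \label{pr:transient}
Let $W_1 , W_2 , \ldots$ be IID vectors in $\R^d$ whose law is not carried
by any linear subspace of dimension at most two.  Then
$|W_1 + \cdots + W_n| \to \infty$ almost surely.
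$\Cox$
\end{pr}

\noindent{\sc Proof of Theorem}~\ref{th:as}:
If $\mu$ is carried by at most two points, the result follows from the
strong law, since differentiation lowers the multiplicity of each zero by
one.  Assume this is not the case, and let $z_1 , z_2 , z_3$ be distinct
points of $B$, none an atom of $\mu$.  Then
$(L_n (z_1) , L_n (z_2) , L_n (z_3))$ is a random walk in $\C^3 = \R^6$
with steps
$$W_j := \left ( \frac{1}{z_1 - X_j} , \frac{1}{z_2 - X_j} ,
  \frac{1}{z_3 - X_j} \right ) .$$
A real subspace of dimension at most two lies in a complex hyperplane
through the origin.  If one of these carried the law of $W_1$, we would
have $\sum_i c_i / (z_i - X_1) = 0$ almost surely for some constants
$c_i$, not all zero.  This would confine $X_1$ to at most two points,
contrary to assumption.

Proposition~\ref{pr:transient} therefore applies, and almost surely
$(z_1 , z_2 , z_3)$ belongs to $S_n \times S_n \times S_n$ for only
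finitely many $n$.  By Fubini's Theorem, with probability one this holds
simultaneously for almost every triple in $B^3$.  The set
$S_n \times S_n \times S_n$ has volume $m(S_n)^3$, so bounded convergence
gives $m(S_n) \to 0$ almost surely.
$\Cox$

\end{document}
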